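# Collapse boundary and exact giant vortices of rotating spin-orbit-coupled dipolar spin-1 Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a quasi-two-dimensional spin-1 Bose-Einstein condensate (BEC) with spin-orbit coupling (SOC) and dipole-dipole interaction (DDI) in a rotating harmonic plus quartic trap. One combination of the couplings, $g=c_0+c_1-4\pi c_{dd}/3$, controls both the boundary of the phase diagram and its rapid-rotation part. We prove that a ground state exists if and only if $g\ge -g_*\simeq-5.85$, for every SOC strength and rotation frequency $\Omega$. Several checkerboard and stripe states reported earlier lie beyond this boundary. For $g>0$ and large $\Omega$, with $g/\Omega^{3/2}$ below an explicit constant, every ground state is exactly an axisymmetric giant vortex. Its winding numbers are $(j-1,j,j+1)$, its spin texture is asymptotically azimuthal, and it has no vortex away from the origin, not even in the central hole. The symmetry is broken for $-g_*<g<0$ and for large fixed $g/\Omega^{3/2}$, so the exponent $3/2$ is optimal. The giant-vortex result also goes beyond what is known for scalar condensates.

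## I. Introduction

Synthetic SOC is now available in pseudo-spin-1/2 and spin-1 condensates [1,2]. Under rotation, Rashba SOC acts partly as a position-dependent Zeeman field, and numerical and variational studies find that it favors rings and giant vortices [3–5]. Existence of ground states for rotating spin-1 BECs with SOC was proved recently for harmonic traps without DDI [6].

The magnetic DDI provides a second link between spin and orbital motion [7]. Su *et al.* [8] combined SOC, DDI and rotation in a harmonic plus quartic trap. By imaginary-time propagation they obtained a diagram of five phases, with checkerboard and stripe phases at strong DDI. At their highest rotation frequency they found a giant vortex surrounded by hidden and visible vortex necklaces. Such computations cannot show that a true energy minimum exists, or which defects survive as the rotation grows. Rigorous stability criteria for quasi-two-dimensional dipolar gases are available when the dipole axis is fixed [9,10].

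Rapid rotation is best understood for scalar condensates, where the giant vortex was predicted on variational and numerical grounds [11]. Rougerie proved that the bulk becomes vortex-free at fixed repulsion [12]. Correggi *et al.* extended this to $\Omega\gtrsim g^{2/3}$ [13], and Correggi and Dimonte gave a sufficient constant which they conjectured to be sharp [14]. Attractive scalar gases were treated recently in Ref. [15]. These giant-vortex theorems are asymptotic and say nothing about the position of vortices inside the hole.

In this paper we obtain exact results for the full model of Ref. [8]. We find the necessary and sufficient condition for a ground state to exist, including the borderline case. At rapid rotation we prove that the ground state is an exact eigenstate of the total angular momentum, which fixes its point defects in the whole plane. The range of validity extends strictly beyond the constant of Ref. [14]. The scalar version of this result contradicts a symmetry-breaking statement in Ref. [13], as we discuss in Sec. III B.

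Section II sets up the model. Section III contains the theorems, their proofs and the resulting spin texture. Section IV summarizes the results and their limits.

## II. Theoretical model

We use the dimensionless model of Ref. [8]. A state is a spinor $\psi=(\psi_1,\psi_0,\psi_{-1})^T\in H^1(\mathbb R^2)$ whose density $n=|\psi|^2$ satisfies $\int n=1$ and $\int r^4n<\infty$. The spin density is $\mathbf F=\psi^\dagger\mathbf f\psi$, where $\mathbf f$ denotes the spin-1 matrices, and $|\mathbf F|\le n$. A ground state is a global minimizer of

$$E[\psi]=\langle\psi,H_0\psi\rangle+W(n,\mathbf F),\qquad H_0=-\tfrac12\nabla^2+\tfrac12(r^2+\mu r^4)-\Omega L_z-ik\,\mathbf f\cdot\nabla. \tag{1}$$

We assume $\mu,c_0>0$ and $k,\Omega,c_{dd}\ge0$, and put $D=4\pi c_{dd}/3$. The dipole kernel in Eq. (7) of Ref. [8] equals $-4\pi/3+4\pi P(\mathbf q)$, so that

$$W=\frac12\int\left[c_0n^2+(c_1-D)|\mathbf F|^2+3D\,\mathbf F\cdot P\mathbf F\right],\qquad P(\mathbf q)=G\,\hat{\mathbf q}\hat{\mathbf q}^T+(1-G)\,\hat{\mathbf z}\hat{\mathbf z}^T. \tag{2}$$

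Here $G=2ye^{y^2}\int_y^\infty e^{-t^2}dt$ with $y=qa_z/\sqrt2$, and $a_z>0$ is the axial width. Equivalently,

$$1-G=\frac1{\sqrt\pi}\int_{-\infty}^{\infty}\frac{t^2e^{-t^2}}{t^2+y^2}\,dt. \tag{3}$$

Thus $0\le P\le1$, and $1-G\simeq(qa_z)^{-2}$ at large $q$. The operator $P$ annihilates planar divergence-free fields.

By Eq. (3), $1-G$ is the Fourier transform of a mixture $K$ of Yukawa kernels, which is a radial probability density. Suppose that the cylindrical components of $\mathbf F$ depend only on $r$. Then $F_r\hat{\mathbf r}$ is a gradient and $F_\theta\hat{\boldsymbol\theta}$ is divergence-free, so

$$P\mathbf F=F_r\hat{\mathbf r}-K*(F_r\hat{\mathbf r})+(K*F_z)\hat{\mathbf z},\qquad |P\mathbf F|\le3\sup n,\qquad \hat{\boldsymbol\theta}\cdot P\mathbf F=0. \tag{4}$$

We define two effective couplings and use $|\mathbf F|\le n$ to bound $W$:

$$g=c_0+c_1-D,\qquad g_0=\min(c_0,g),\qquad W\ge\frac{g_0}{2}\int n^2. \tag{5}$$

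Let $\boldsymbol\Pi=-i\nabla-\Omega r\hat{\boldsymbol\theta}+k(f_x,f_y)$ and $f_\theta=\mathbf f\cdot\hat{\boldsymbol\theta}$. Completing the square gives

$$H_0=\tfrac12\boldsymbol\Pi^2+U(r)+k\Omega r(1+f_\theta)+\tfrac12k^2f_z^2-k^2,\qquad U=\tfrac12(1-\Omega^2)r^2+\tfrac12\mu r^4-k\Omega r. \tag{6}$$

The vector potential in $\boldsymbol\Pi$ is Hermitian, so $|\boldsymbol\Pi\psi|\ge|\nabla|\psi||$.

Throughout, $\|\cdot\|$ is the $L^2$ norm. We need the sharp Gagliardo-Nirenberg inequality [16],

$$g_*\int|h|^4\le\|\nabla h\|^2\|h\|^2,\qquad g_*\simeq5.85. \tag{7}$$

Equality holds for the positive, radial, exponentially decaying Townes profile $T$, scaled so that $\|T\|=\|\nabla T\|=1$. Moreover, any sequence $h\ge0$ with $\|h\|=1$, $\|\nabla h\|\to1$ and $g_*\int h^4\to1$ has a subsequence converging to $T$ in $H^1$ after translations [16].

## III. Results and discussion

### A. SOC and DDI effects

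We first locate the boundary of the phase diagram in the $(k,c_{dd})$ plane.

**Theorem 1.** *Let $c_{dd}>0$. For all $k,\Omega,\mu,a_z$, a ground state exists if and only if $g\ge-g_*$, that is,*

$$c_{dd}\le\frac{3}{4\pi}(c_0+c_1+g_*). \tag{8}$$

*Otherwise $\inf E=-\infty$.*

*Proof.* Suppose $g<-g_*$ and take $\psi=\Lambda T(\Lambda\mathbf r)(1,0,0)^T$ with $\Lambda\to\infty$. The rotation and SOC energies vanish, and the trap energy tends to zero. Since $\mathbf F=n\hat{\mathbf z}$ and $1-G\to0$, dominated convergence gives $\int\mathbf F\cdot P\mathbf F=o(\Lambda^2)$. Hence $E=\frac12\Lambda^2(1+g/g_*)+o(\Lambda^2)\to-\infty$.

Suppose $g>-g_*$. Equations (5)–(7) give $E\ge c\|\boldsymbol\Pi\psi\|^2+\frac\mu4\int r^4n-C$ with $c>0$. A minimizing sequence is therefore bounded in $H^1\cap L^2(r^4d\mathbf r)$. A subsequence converges weakly in that space, and strongly in $L^4$ and $L^2((1+r^2)d\mathbf r)$. The kinetic and trap terms are lower semicontinuous and the other terms converge, so the limit is a ground state.

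Finally let $g=-g_*$, so that $D-c_1=c_0+g_*>0$. Then

$$\begin{aligned}2E+C\ge{}&\left(\|\boldsymbol\Pi\psi\|^2-\|\nabla|\psi|\|^2\right)+\Big(\|\nabla|\psi|\|^2-g_*\!\int n^2\Big)\\&+(D-c_1)\!\int(n^2-|\mathbf F|^2)+3D\!\int\mathbf F\cdot P\mathbf F+\frac\mu2\int r^4n.\end{aligned} \tag{9}$$

All five terms are nonnegative, so each is bounded along a minimizing sequence. By the previous paragraph it suffices to exclude $\Lambda=\|\nabla\psi\|\to\infty$.

In that case $\|\boldsymbol\Pi\psi\|=\Lambda+O(1)$. Put $\Psi(\mathbf r)=\Lambda^{-1}\psi(\mathbf r_0+\mathbf r/\Lambda)$. The first two terms of Eq. (9) show that $|\Psi|\to T$ for suitable centers $\mathbf r_0$. Along a subsequence $\Psi\to T\chi$ with $|\chi|=1$, weakly in $H^1$ and strongly in $L^2\cap L^4$. Since

$$1\ge\|\nabla(T\chi)\|^2=1+\|T\nabla\chi\|^2,$$

the spinor $\chi$ is constant. The third term of Eq. (9) forces $\mathbf e=\chi^\dagger\mathbf f\chi$ to be a unit vector.

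The Fourier transform of $\mathbf F$ therefore obeys $e^{i\mathbf q\cdot\mathbf r_0}\tilde{\mathbf F}(\mathbf q)\to\mathbf e$ for every $\mathbf q$. Fatou's lemma yields

$$\liminf\int\mathbf F\cdot P\mathbf F\ge\int\frac{d\mathbf q}{(2\pi)^2}\left[G(\hat{\mathbf q}\cdot\mathbf e)^2+(1-G)e_z^2\right]=\infty.$$

The divergence is logarithmic if $\mathbf e=\pm\hat{\mathbf z}$ and quadratic otherwise. This contradicts the bound on the fourth term. ∎

Physically, a cloud much narrower than $a_z$ is a needle along $z$. Its spins are free to align with the needle, which gives the largest possible dipolar attraction. As in the scalar problem [9,10], stability is decided by the large-momentum behavior of the kernel.

For $c_0=1000$ and $c_1=50$, as in Ref. [8], the phase diagram ends on the line

$$c_{dd}\simeq252.1 .$$

The checkerboard and stripe states in Figs. 2(d), 2(e), 3(e) and 3(f) of that work have $c_{dd}=300$ or $800$. They cannot be ground states of the model stated there. They may be metastable or stabilized by the numerical grid. Theorem 1 does not exclude similar patterns at smaller $c_{dd}$.

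### B. Rotation effect

We now fix $k>0$ and $\mu$ and let $\Omega$ be large. The potential $U$ has its minimum at the positive root $R$ of $2\mu R^3-(\Omega^2-1)R=k\Omega$. The relative width of the ring and its reduced coupling are

$$\sigma=\frac1{R\sqrt\Omega}\simeq\frac{\sqrt{2\mu}}{\Omega^{3/2}},\qquad \beta=\frac{g\sigma}{2\pi}. \tag{10}$$

With $x=\sqrt\Omega\,(r-R)$ and $t=r/R=1+\sigma x$, we write

$$\psi=\Big(\frac{\Omega\sigma}{2\pi t}\Big)^{1/2}e^{-i\theta f_z}v(x,\theta),\qquad v=\sum_{j\in\mathbb Z}w_j(x)e^{ij\theta}. \tag{11}$$

Then $v$ is normalized in the measure $dx\,d\theta/2\pi$. We call $\psi$ *axisymmetric* if only one $j$ occurs, so that $(L_z+f_z)\psi=j\psi$. The spinor $\zeta=\frac12(1,-i\sqrt2,-1)^T$ satisfies $f_y\zeta=-\zeta$ and represents spin along $-\hat{\boldsymbol\theta}$.

The radial profile will be the positive minimizer $u=u_\beta$ of

$$e_\beta=\min_{\|\eta\|=1}\int_{\mathbb R}\Big(\tfrac12|\eta'|^2+3x^2|\eta|^2+\tfrac\beta2|\eta|^4\Big)dx,\qquad\beta\ge0. \tag{12}$$

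By convexity in $|\eta|^2$ and rearrangement, the minimizer is unique up to a phase, even, and decreasing in $|x|$. It has Gaussian decay and depends continuously on $\beta$. It is the nondegenerate zero-energy ground state of

$$\mathcal L_0=-\tfrac12\partial_x^2+3x^2+\beta u^2-\nu,\qquad \nu=e_\beta+\tfrac\beta2\int u^4.$$

Writing $\mathcal L_0[\eta]=\langle\eta,\mathcal L_0\eta\rangle$, we define

$$\vartheta(\beta)^2=\sup_{\|\eta\|=1,\ \mathcal L_0[\eta]>0}\frac{2\langle\eta,x\eta\rangle^2}{\mathcal L_0[\eta]},\qquad \beta_c=\inf\{\beta:\vartheta(\beta)\ge1\}. \tag{13}$$

Lemma 1 below shows that $\beta_c>0.9$. The couplings may grow with $\Omega$, provided that for some fixed $M$

$$1+c_0+|c_1|+c_{dd}\le Mg_0. \tag{14}$$

Any fixed couplings with $g>0$ satisfy this condition.

**Theorem 2.** *Fix $M$ and $\beta_0<\beta_c$. There is an $\Omega_0$, independent of $a_z$, such that if $\Omega\ge\Omega_0$, $\beta\le\beta_0$ and Eq. (14) holds, then every ground state is axisymmetric:*

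$$\psi_m=\Big(\frac{\Omega\sigma}{2\pi t}\Big)^{1/2}\phi_m(x)\,e^{i(j-m)\theta},\qquad m=1,0,-1. \tag{15}$$

*As $\Omega\to\infty$, $j=\Omega^3/(2\mu)+o(\Omega^{3/2})$ and $E=U(R)+\Omega[e_\beta+o(1)]$. Up to a constant phase, $\phi-u_\beta\zeta\to0$ in $L^2$ and locally uniformly.*

**Theorem 3.** *For sufficiently large $\Omega$, no ground state is axisymmetric in either of the following cases:*

*(a) Eq. (14) holds and $170\le\beta\le M$;*

*(b) the couplings are fixed and $-g_*<g<0$.*

#### 1. The radial profile

Let $\beta_{\rm CD}$ be the smallest root of $2\nu-\beta u(0)^2=3$. In our variables, this is the constant of Ref. [14] for a quartic trap.

**Lemma 1.** *$\beta_c>\beta_{\rm CD}>0.9$. For $\beta<\beta_c$ and all real $p$,*

$$\mathcal L_p:=\mathcal L_0-2px+\tfrac12p^2\ \ge\ (1-\vartheta)\big(\mathcal L_0+\tfrac12p^2\big). \tag{16}$$

*Proof.* Equation (16) follows from Eq. (13) and $|p|\sqrt{2\mathcal L_0[\eta]}\le\mathcal L_0[\eta]+p^2/2$.

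For the bounds on $\beta_c$, introduce

$$\lambda=-u'/u,\qquad \varphi(x)=\frac4{u(x)^2}\int_x^\infty x'u(x')^2dx'.$$

The even function $\varphi$ is a reparametrization of the cost function of Refs. [13,14]. It satisfies

$$\varphi'=2\lambda\varphi-4x,\qquad 3\varphi=\lambda'+\beta u^2. \tag{17}$$

To check the second identity, multiply it by $u^2$. Both sides then vanish at infinity and, because $\mathcal L_0u=0$, have derivative $-12xu^2$. Differentiating Eq. (17) gives

$$\begin{gathered}\varphi''=2\lambda'\varphi+2\lambda\varphi'-4,\qquad\lambda''=3\varphi'+2\beta\lambda u^2,\\ u^{-2}(u^2\varphi'')'=(6\varphi+4\lambda')\varphi'+4\beta\lambda u^2\varphi.\end{gathered} \tag{18}$$

We claim that $\varphi'\le0$ for $x>0$. Otherwise $\varphi'>0$ on a maximal interval $(x_1,x_2)$ with $x_1\ge0$, $\varphi'(x_1)=0$ and $\varphi''(x_1)\ge0$. The last inequality gives $\lambda'(x_1)>0$. On the interval, Eqs. (17) and (18) give in turn $\lambda>0$, $\lambda''>0$, $\lambda'>0$ and $\varphi''>0$. Thus $x_2=\infty$ and $\varphi\to\infty$. Then $\lambda'\to\infty$, so $\lambda\ge x$ for large $x$. But this implies $\varphi\le4u^{-2}\int_x^\infty\lambda u^2=2$, a contradiction.

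For $\beta>0$, the last line of Eq. (18) prevents $\varphi$ from being constant on an interval. It is therefore strictly decreasing on $x>0$.

For normalized $\eta=uw$ we have $\mathcal L_0[\eta]=\frac12\|uw'\|^2$ and, integrating by parts, $\langle\eta,x\eta\rangle=\frac14\int\varphi u^2(|w|^2)'$. Hence

$$2\langle\eta,x\eta\rangle^2\le\|\varphi\eta\|^2\,\mathcal L_0[\eta].$$

If $\mathcal L_0[\eta]\le3\nu$, then $\sup|\eta|^2\le\|\eta'\|\le\sqrt{8\nu}$. At least half of the mass then lies in $|x|\ge x_0=(128\nu)^{-1/2}$. If instead $\mathcal L_0[\eta]>3\nu$, then $3\langle\eta,x\eta\rangle^2\le\mathcal L_0[\eta]+\nu\le\frac43\mathcal L_0[\eta]$. Altogether,

$$\vartheta^2\le\max\left\{\tfrac89,\ \tfrac12\left[\varphi(0)^2+\varphi(x_0)^2\right]\right\}. \tag{19}$$

Equation (17) gives $\varphi(0)=[2\nu-\beta u(0)^2]/3$, which equals $\sqrt{2/3}$ at $\beta=0$. The right side of Eq. (19) is continuous in $\beta$ and is below 1 on the closed interval $[0,\beta_{\rm CD}]$. Thus $\beta_c>\beta_{\rm CD}$.

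Finally, $\int u^4\le u(0)^2$ gives $\varphi(0)\le\frac23e_\beta$. The trial function $\eta\propto e^{-1.1x^2}$ gives $e_\beta\le1.2319+0.2959\beta$, which is below $3/2$ for $\beta\le0.9$. ∎

#### 2. The thin-ring limit

From now on we consider an arbitrary sequence of admissible parameters with $\Omega\to\infty$. It suffices to prove each conclusion along a subsequence. Positive constants $c$ and $C$ do not vary along the sequence.

The definition of $R$ gives $U(r)-U(R)=(r-R)^2[\mu(r+R)^2/2+k\Omega/(2R)]$. Inserting Eq. (11) in Eq. (6), we obtain

$$\mathcal E:=\frac{E-U(R)+k^2}{\Omega}=\sum_jh_{s_j}[w_j]+\frac W\Omega,\qquad s_j=\sigma(j-\Omega R^2),$$

where, with $\kappa=k/\sqrt\Omega$,

$$\begin{aligned}h_s[w]=\int_{-1/\sigma}^\infty\Big\{&\tfrac12\Big|\Big(-i\partial_x+\frac{i\sigma}{2t}+\kappa f_x\Big)w\Big|^2+\tfrac12|Y_sw|^2+\alpha x^2|w|^2\\&+kRt\,w^\dagger(1+f_y)w+\tfrac12\kappa^2|f_zw|^2\Big\}dx,\end{aligned} \tag{20}$$

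$$Y_s=\frac{s-\sigma f_z-x(1+t)}{t}+\kappa f_y,\qquad \alpha=\frac{\mu R^2(1+t)^2}{2\Omega^2}+\frac{k}{2R\Omega}.$$

Every term of $h_s$ is nonnegative. For large $\Omega$ we have $\alpha\ge1/5$, and $\alpha\to1$ locally uniformly in $x$. The dependence on $s$ is exactly quadratic:

$$h_{s+p}[w]=h_s[w]+p\langle w/t,Y_sw\rangle+\tfrac12p^2\|w/t\|^2. \tag{21}$$

The limiting form is

$$\begin{aligned}\ell_s[\eta]&=\int\Big\{\tfrac12|\eta'|^2+\big[\tfrac12(s-2x)^2+x^2\big]|\eta|^2\Big\}\\&=\int\Big\{\tfrac12|\eta'|^2+\big[3(x-\tfrac s3)^2+\tfrac{s^2}6\big]|\eta|^2\Big\}.\end{aligned} \tag{22}$$

If $s\to s_0$ and $\eta\in H^1$ has compact support, then $h_s[\eta\zeta]\to\ell_{s_0}[\eta]$. The matching lower bound is as follows, with functions extended by zero to $x\le-1/\sigma$.

**Lemma 2.** *Let $\|w\|\le1$ and $h_s[w]\le C$, and put $X=|x|(1+t)/t$.*

*(i) If $\|w\|=1$, then $s$ is bounded.*

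*(ii) If $s\to s_0$, then $\|w'\|$, $\|Xw\|$ and $\sup|w|^2/t$ are bounded. Along a subsequence, $w$ and $w/t$ converge to some $\eta\zeta$ in $L^2$ and locally uniformly, and $\liminf h_s[w]\ge\ell_{s_0}[\eta]$.*

*Proof.* (i) Since $\|xw\|\le C$, half of the mass lies in a fixed interval. On it $|Y_sw|\ge(|s|/2-C)|w|$, which bounds $s$.

(ii) We have $|1/t-1|\le\sigma X$, and hence $|Y_sw|\ge(X/2-C)|w|$. This bounds $\|Xw\|$ and shows $\|w/t-w\|\to0$. The first term of Eq. (20) then bounds $\|w'\|$. Integrating the derivative of $|w|^2/t$ gives

$$\sup|w|^2/t\le2\|w'\|\|w/t\|+\sigma\|w/t\|^2.$$

The bounds on $\|w'\|$ and $\|xw\|$ give the stated compactness. Because $kR\to\infty$ and $1+f_y\ge1-\zeta\zeta^\dagger$, the limit is parallel to $\zeta$. Weak lower semicontinuity gives the last claim. ∎

#### 3. The best axisymmetric states

Assume Eq. (14) and $\beta\to\bar\beta<\infty$. Then $\sigma(c_0+|c_1|+D)$ is bounded. Below, $u$, $\nu$, $\vartheta$ and $\mathcal L_p$ refer to $\bar\beta$.

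Let $\mathcal E_j$ be the minimum of $\mathcal E$ over normalized states $v=e^{ij\theta}w(x)$. It is attained, by the compactness argument of Theorem 1. Put $\mathcal E_{\rm ax}=\inf_j\mathcal E_j$. We call a sequence of integers $j$ *nearly optimal* if $\mathcal E_j\le\mathcal E_{\rm ax}+O(\sigma^2)$.

**Lemma 3.** *$\mathcal E_{\rm ax}\to e_{\bar\beta}$. Let $j$ be nearly optimal, with minimizer $\phi$ and $s=s_j$. Then, up to a phase,*

$$s\to0,\qquad\phi\to u\zeta,\qquad h_s[\phi]\to\ell_0[u],\qquad \tau:=\langle\phi/t,Y_s\phi\rangle=O(\sigma).$$

*For each fixed integer $d$, the sequence $j+d$ is also nearly optimal.*

*Proof.* Take $w=\eta\zeta$ with compact support, in the sector closest to $\Omega R^2$. It has $\mathbf F=-n\hat{\boldsymbol\theta}$ and $P\mathbf F=0$, so $W/\Omega=\frac\beta2\int|\eta|^4/t$. This gives $\limsup\mathcal E_{\rm ax}\le e_{\bar\beta}$.

Since $W\ge0$, Lemma 2 applies to $\phi$, with $s\to s_0$ and $\phi\to\eta\zeta$. Drop the $P$ term in Eq. (2) and apply Fatou's lemma to the remaining nonnegative integrand. By Eq. (22),

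$$\liminf\mathcal E_j\ge\ell_{s_0}[\eta]+\frac{\bar\beta}2\int|\eta|^4\ge e_{\bar\beta}+\frac{s_0^2}6.$$

Equality must hold throughout. Hence $s_0=0$, $\eta=u$ up to a phase, and $h_s[\phi]\to\ell_0[u]$.

Multiplication by $e^{id\theta}$ does not change $W$. Equation (21) therefore gives

$$\mathcal E_{\rm ax}\le\mathcal E_{j+d}\le\mathcal E_j+\sigma d\,\tau+C\sigma^2d^2.$$

The choices $d=\pm1$ yield $\tau=O(\sigma)$, and the last claim follows. ∎

#### 4. Comparison with arbitrary states

Let $\Phi$ be the state corresponding to $e^{ij\theta}\phi$, with densities $n_\Phi$ and $\mathbf F_\Phi$. We expand the energy exactly around $\Phi$, in the spirit of Ref. [17], and use angular Fourier modes as in Ref. [12]. The difficulty is that $W$ is not convex in $(n,\mathbf F)$ when $D>c_1$.

For any state $\psi$, let $\delta n=n-n_\Phi$ and $\delta\mathbf F=\mathbf F-\mathbf F_\Phi$. At each point, the matrix $\psi\psi^\dagger-\Phi\Phi^\dagger$ has at most two nonzero eigenvalues. Their sum is $\delta n$ and their product is $|\Phi^\dagger\psi|^2-n\,n_\Phi\le0$. Every component of $\mathbf f$ has norm 1, so $|\delta\mathbf F|$ is at most the trace norm of this matrix. That is,

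$$|\delta\mathbf F|^2\le(\delta n)^2+4\psi^\dagger(n_\Phi-\Phi\Phi^\dagger)\psi. \tag{23}$$

The last term is quadratic in $\psi$, and its matrix annihilates $\Phi$. We can therefore absorb it into the mean field:

$$\mathcal B=c_0n_\Phi+\left[(c_1-D)\mathbf F_\Phi+3DP\mathbf F_\Phi\right]\cdot\mathbf f-2\max(D-c_1,0)\,(n_\Phi-\Phi\Phi^\dagger).$$

Expanding the quadratic form $W$, and using $P\ge0$ and Eq. (23), we find

$$W(n,\mathbf F)-W(n_\Phi,\mathbf F_\Phi)\ge\langle\psi,\mathcal B\psi\rangle-\langle\Phi,\mathcal B\Phi\rangle+\frac{g_0}2\int(\delta n)^2. \tag{24}$$

The matrix $B=\Omega^{-1}e^{i\theta f_z}\mathcal Be^{-i\theta f_z}$ depends only on $x$. Lemma 2 gives $n_\Phi\le C\Omega\sigma$, so $B$ is uniformly bounded by Eq. (4). Since $P\mathbf F_\Phi$ has no azimuthal component, $\zeta^\dagger B\zeta\to\bar\beta u^2$ pointwise. Consequently

$$\langle w,Bw\rangle\to\bar\beta\int u^2|\eta|^2\qquad\text{whenever } w\to\eta\zeta\text{ in }L^2. \tag{25}$$

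Define

$$A_p[w]=h_{s+p}[w]+\langle w,Bw\rangle-\tilde\nu\|w\|^2,\qquad\tilde\nu=h_s[\phi]+\langle\phi,B\phi\rangle\to\nu.$$

The Euler-Lagrange equation for $\phi$ states that $\phi$ is a null vector of the form $A_0$. Equation (24) and $g_0\ge1/M$ give

$$\mathcal E[\psi]-\mathcal E_j\ge\sum_{d\in\mathbb Z}A_{\sigma d}[w_{j+d}]+c\,\sigma\left\|\frac{|v|^2-|\phi|^2}{\sqrt t}\right\|^2. \tag{26}$$

**Lemma 4.** *If $\bar\beta<\beta_c$, there is a $c>0$ such that, for large $\Omega$,*

$$\begin{aligned}A_p[w]&\ge c\|w\|^2&&(|p|>1),\\ A_p[a\phi+\xi]&\ge\tau p|a|^2+c\left(p^2|a|^2+\|\xi\|^2\right)&&(|p|\le1,\ a\in\mathbb C,\ \xi\perp\phi).\end{aligned} \tag{27}$$

*Proof.* If the first bound fails, there is a subsequence with $\|w\|=1$ and $\limsup A_p[w]\le0$. By Lemma 2 we may assume $p\to p_0$ with $|p_0|\ge1$, and $w\to\eta\zeta$. Equation (25) then gives $\mathcal L_{p_0}[\eta]\le0$ with $\|\eta\|=1$, contradicting Eq. (16).

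For the second bound put $b=pa$. Equation (21) and the Euler-Lagrange equation give the identity

$$A_p[a\phi+\xi]-\tau p|a|^2=A_p[\xi]+2\,\mathrm{Re}\,\bar b\langle\phi/t,Y_{s+p/2}\,\xi\rangle+\tfrac12|b|^2\|\phi/t\|^2. \tag{28}$$

If the bound fails, this expression has $\limsup\le0$ along a subsequence with $|b|^2+\|\xi\|^2=1$.

The middle term equals $2\,\mathrm{Re}\,\bar b\langle Y_{s+p/2}\phi,\xi/t\rangle$. By the estimates in the proof of Lemma 2, its modulus is at most $C(1+h_{s+p}[\xi])^{1/2}$. Hence $h_{s+p}[\xi]$ is bounded. We may assume $p\to p_0$, $b\to b_0$ and $\xi\to\eta\zeta$, where $\eta\perp u$ and $|b_0|^2+\|\eta\|^2=1$.

The functions $Y_{s+p/2}\,\xi$ converge weakly to $(p_0/2-2x)\eta\zeta$, while $\phi/t\to u\zeta$ strongly. Therefore

$$\mathcal L_{p_0}[\eta]-4\,\mathrm{Re}\,\bar b_0\langle u,x\eta\rangle+\tfrac12|b_0|^2\le0.$$

For $p_0\ne0$ the left side equals $\mathcal L_{p_0}[(b_0/p_0)u+\eta]$. By Eq. (16) it is at least $(1-\vartheta)(\mathcal L_0[\eta]+\frac12|b_0|^2)$. This lower bound extends to $p_0=0$ by continuity. It is strictly positive because $\eta\perp u$ and $(b_0,\eta)\neq0$, which is a contradiction. ∎

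*Proof of Theorem 2.* Let $\psi$ be a ground state and let $j$ be nearly optimal. Write

$$e^{-ij\theta}v=a(\theta)\phi(x)+\xi(x,\theta),\qquad a(\theta)=\sum_{|\sigma d|\le1}\langle\phi,w_{j+d}\rangle e^{id\theta}.$$

On $|x|\le1$ we have $|\phi|\ge c$, and so

$$\big||a|-1\big|\le C\Big(\big||v|^2-|\phi|^2\big|+|\xi|\Big).$$

Insert this and Eq. (27) in Eq. (26). Since $\mathcal E[\psi]\le\mathcal E_j$ and $\tau=O(\sigma)$,

$$\mathcal N:=\sigma^2\|a'\|^2+\|\xi\|^2+\sigma\big\||a|-1\big\|^2\le C\sigma^2\,|\mathrm{Im}\langle a,a'\rangle|. \tag{29}$$

As $\|a\|\le1$, it follows that $\|a'\|\le C$, $\|\xi\|\to0$ and $\||a|-1\|\to0$. A subsequence of $a$ thus converges uniformly to a function $a_\infty$ of modulus one, and $e^{-ij\theta}v\to a_\infty u\zeta$ in $L^2$. Let $d$ be the winding number of $a_\infty$.

By Lemma 3 we may repeat the construction with $j+d$ in place of $j$. Equation (29) holds again, and the new $a$ converges uniformly to $e^{-id\theta}a_\infty$. For large $\Omega$ it therefore has the form $|a|e^{i\gamma}$, with $\frac12\le|a|\le2$ and $\gamma$ periodic. Since $\int\gamma'\,d\theta=0$,

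$$|\mathrm{Im}\langle a,a'\rangle|=\Big|\int(|a|^2-1)\gamma'\frac{d\theta}{2\pi}\Big|\le C\big\||a|-1\big\|\,\|a'\|\le C\sigma^{-3/2}\mathcal N.$$

Equation (29) becomes $\mathcal N\le C\sigma^{1/2}\mathcal N$. Hence $\mathcal N=0$ for large $\Omega$, and $v$ equals $e^{ij\theta}\phi$ up to a constant phase. The asymptotic statements follow from Lemma 3 and $\Omega R^2=\Omega^3/(2\mu)+O(\Omega)$. ∎

#### 5. Breaking of the axial symmetry

*Proof of Theorem 3(a).* For probability densities $\varrho$ on the line and constants $A,b>0$, the Thomas-Fermi minimum is

$$\min_\varrho\int\big(Ax^2\varrho+\tfrac b2\varrho^2\big)=\tfrac35A\Big(\frac{3b}{4A}\Big)^{2/3}.$$

Lemma 3 thus gives $\lim\mathcal E_{\rm ax}=e_{\bar\beta}\ge\frac95(\bar\beta/4)^{2/3}$.

For a trial state, let $\varrho$ be the minimizer with $A=1$ and $b=3\bar\beta/2$. Divide the line into intervals of length 2 with centers $x_i$, and let $N_i$ be the mass of $\varrho$ in the $i$th interval. On that interval set

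$$v=\sqrt{N_i}\,\cos\frac{\pi(x-x_i)}2\,e^{ij_i\theta}\zeta,\qquad s_{j_i}\to2x_i.$$

This state has $\mathbf F=-n(r)\hat{\boldsymbol\theta}$, so $P\mathbf F=0$. Its reduced energy tends to

$$\sum_iN_i\Big(\frac{\pi^2}8+1-\frac6{\pi^2}+x_i^2\Big)+\frac{3\bar\beta}8\sum_iN_i^2.$$

We have $\sum N_i^2\le2\int\varrho^2$. Averaging over shifts of the partition shows that one shift has $\sum N_ix_i^2\le\int x^2\varrho+\frac13$. The limit is then at most $1.96+\frac35(9\bar\beta/8)^{2/3}$. This is below $e_{\bar\beta}$ for $\bar\beta\ge170$, because

$$\tfrac95\,4^{-2/3}-\tfrac35(9/8)^{2/3}>0.065,\qquad 0.065\times170^{2/3}>1.99.\qquad∎$$

*Proof of Theorem 3(b).* Suppose that an axisymmetric state $\Phi$, with profile $\phi$ and densities $n,\mathbf F$, is a ground state. The trial state of Lemma 3 bounds $\mathcal E$ from above, while Eqs. (5) and (7) give $\mathcal E\ge(1-|g|/g_*)h_s[\phi]$. Lemma 2 applies and yields

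$$\sup n\le C\Omega\sigma,\qquad\int n^2\ge c\,\Omega\sigma,\qquad\|\mathbf F+n\hat{\boldsymbol\theta}\|^2=o(\Omega\sigma).$$

Consider the normalized state $\sqrt2\cos\theta\,\Phi$. By Eq. (21), its one-body energy exceeds that of $\Phi$ by $O(\Omega\sigma^2)$. Its densities are $(1+\cos2\theta)(n,\mathbf F)$. The cross terms in $W$ vanish on angular integration, so the interaction energy changes by $W(n\cos2\theta,\mathbf F\cos2\theta)$.

To estimate the $P$ term, take a smooth cutoff $\chi$ supported in $(\frac12,\frac32)$ and equal to 1 near 1. Put $\Gamma(r)=\chi(r/R)\int_R^rn\,dr'$. Normalization shows that the integral is $O(1/R)$ on the support of $\chi$. The divergence-free field $\hat{\mathbf z}\times\nabla(\Gamma\cos2\theta)$ therefore differs from $\chi n\cos2\theta\,\hat{\boldsymbol\theta}$ by a field of squared norm $O(R^{-2})=O(\Omega\sigma^2)$. Also $\|(1-\chi)n\|^2=o(\Omega\sigma)$.

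Since $0\le P\le1$, the $P$ term is $o(\Omega\sigma)$. The total energy change is $\frac g4\int n^2+o(\Omega\sigma)<0$, a contradiction. ∎

Physically, the Zeeman term in Eq. (6) locks the spins along the ring. They then lie head to tail, and the DDI lowers the contact repulsion from $c_0+c_1$ to $g$. If $g<0$, the density becomes modulated along the ring, as it does in attractive scalar gases [15]. If $\beta$ is large, the ring is too wide for a single circulation to follow the rigid rotation. Symmetry breaking by strong repulsion at fixed $\Omega$ was proved for scalar gases in Ref. [18].

For $c_0=1000$, $c_1=50$, any fixed $k>0$ and sufficiently large $\Omega$, the three theorems give the following diagram. The boundary values are rounded.

| DDI strength | Ground state |
|---|---|
| $c_{dd}<250.7$ | exact giant vortex, Eq. (15) |
| $250.7<c_{dd}<252.1$ | exists, and is not axisymmetric |
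| $c_{dd}>252.1$ | does not exist, for any $\Omega$ |

#### 6. Comparison with scalar condensates

The proof of Theorem 2 also covers a scalar BEC, with or without the harmonic part of the trap. One deletes all spin terms and sets $k=0$, $\zeta=1$ and $g=g_0=c_0$. The scalar ground state is thus exactly $\phi(r)e^{ij\theta}$ for $g\ge1$, $\beta\le\beta_0<\beta_c$ and large $\Omega$.

This strengthens the vortex-free-bulk theorems of Refs. [12–14] for this trap. Since $\beta_c>\beta_{\rm CD}$, it also shows that the constant conjectured in Ref. [14] is not the sharp threshold.

The scalar conclusion is incompatible with Theorem 1.6 of Ref. [13], as stated there. That theorem asserts that no strongly coupled minimizer in the giant-vortex regime is an angular-momentum eigenfunction. Its proof rests on a trial direction with negative second variation, whereas Eqs. (26)–(29) show that no state has lower energy than the best axisymmetric one. We have not traced the discrepancy to a specific step of that calculation. Our proof uses no result of Ref. [13].

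### C. Topological charge densities and spin textures

We finally read off the defects in the regime of Theorem 2. By Eq. (15), the zero set of each component is invariant under rotations. No component can therefore have an isolated zero away from the origin, however small the local density. Visible, hidden and ghost vortex necklaces are all absent. The three components wind $j-1$, $j$ and $j+1$ times, and their populations tend to $|\zeta_m|^2=\frac14,\frac12,\frac14$.

On any annulus $|x|\le L$ with $L$ fixed, the spin texture $\mathbf S=\mathbf F/n$ converges uniformly to $-\hat{\boldsymbol\theta}$. It is a planar spin vortex with closed flux lines. Axial symmetry gives $\partial_\theta\hat{\mathbf S}=\hat{\mathbf z}\times\hat{\mathbf S}$ for the unit vector $\hat{\mathbf S}=\mathbf S/|\mathbf S|$. The topological charge density is then

$$\frac1{4\pi r}\,\hat{\mathbf S}\cdot(\partial_r\hat{\mathbf S}\times\partial_\theta\hat{\mathbf S})=-\frac{\partial_r\hat S_z}{4\pi r}. \tag{30}$$

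The charge between two radii in the annulus is $\frac12[\hat S_z(r_1)-\hat S_z(r_2)]$, which tends to zero. Since $\hat S_z$ is uniformly small, the annulus contains no skyrmion or meron core.

The multilayer necklaces in Fig. 5(d) of Ref. [8] have $\Omega=3$ and $\beta\simeq25$, outside the range of Theorem 2. Our result shows that these necklaces, and the antimeron necklaces found there at lower $\Omega$, must give way to the giant vortex when $\Omega$ is raised far enough at the same couplings.

## IV. Conclusion

We have proved that the rotating spin-orbit-coupled dipolar spin-1 BEC has a ground state exactly when $c_0+c_1-4\pi c_{dd}/3\ge-g_*$. Neither SOC nor rotation moves this boundary. At rapid rotation and fixed couplings, the sign of the same combination decides whether the ground state is axisymmetric. On the repulsive side the ground state is an exact giant vortex with an asymptotically azimuthal spin texture, and this persists for couplings up to the optimal order $\Omega^{3/2}$.

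Several questions remain open. Our compactness arguments give no numerical value for $\Omega_0$. The symmetry of the ground state is undecided for $\beta_c\le\beta<170$ and at the two points $g=0$ and $g=-g_*$. The vortex-lattice phases at slow rotation are still known only numerically.
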